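# A Three-Layer Fault-Tolerant Architecture with Arbitrary Gates at the Asymptotic Cost of a CNOT

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum algorithms use continuous gates, whereas error-corrected hardware offers a finite gate set. The three-layer architecture of Wang et al. bridges this difference by choosing, for each rotation, between Clifford+$T$ synthesis and direct injection. On a distance-$d$ surface code, the first option needs spacetime volume $\Theta(d^4)$ at full accuracy, and the second leaves an error that does not decay exponentially in $d$. This paper presents a Fault-Tolerance Layer that removes the trade-off. In the patch-level model of planar lattice surgery, it applies any one- or two-qubit gate deterministically, with $O(d^2)$ physical qubits, in $O(d)$ code cycles, and with error of the same order as one logical CNOT. The data qubit is moved into an outer code on small patches, rotated there, and moved back. A planar circuit of width $N$ and depth $D$ then runs to error $\epsilon$ in volume $O(ND\log^3(ND/\epsilon))$, one logarithmic factor below Clifford+$T$ synthesis. A counting argument shows that, for generic angles, computing only on full-distance patches cannot achieve this. The result is asymptotic, and its constants are very large.

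## I. Introduction

Fault tolerance determines which logical operations a large quantum computer can afford. On the surface code, a Clifford gate occupies a few patches for a few logical steps [2–4], and the same order of volume suffices for a $T$ gate [5–7]. A rotation by a general angle is more expensive. It is approximated by a word of length $\Theta(\log(1/\epsilon))$ [8], and each letter is executed at the full code distance. Precision is thus paid for twice, in the distance and in the word length.

Layered design suggests where to look for a saving. An instruction set fixes what an operation does, but leaves the layer below free to change the representation of its operands. Wang et al. [1] place a Fault-Tolerance Layer between application and hardware, made of a Synthesizer, Resource Allocator, Transpiler, Decoder and Controller. Their Synthesizer tunes an angle threshold between synthesis and direct injection, and their Allocator minimizes spacetime volume over the resulting candidates. The proposal is architectural and does not bound the minimum.

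In this work, we keep the three layers and five components, and give the middle layer an implementation with a proved cost. A large patch uses $d^2$ qubits to tolerate $\Theta(d)$ faults, while an algebraic outer code on small patches gives comparable protection in area close to $d$. The space saved is enough to run the whole synthesis computation within one logical step. The rotation then costs only as much as entering and leaving the outer code.

Section II describes the cost model and earlier work. Section III states the architecture and its guarantee. Section IV constructs the five components and proves the guarantee. Section V follows a Hamiltonian-simulation workload through the stack. Section VI discusses limitations, and Section VII concludes.

## II. Background & Related Work

### A. Surface-code fundamentals and the patch model

Resource estimates for the surface code assign each logical operation a footprint, a duration, and a failure probability exponentially small in the distance [1, 4, 7]. We work at this level. The following properties are assumed for a fixed $\gamma>0$ and all sufficiently large distances $\delta$.

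- **(P1) Steps.** A square grid of cells, each with $O(\delta^2)$ physical qubits, holds at most one distance-$\delta$ patch per cell. A *step* takes $O(\delta)$ code cycles. It performs disjoint operations chosen from idling, preparation of $|0\rangle$ or $|+\rangle$, $X$ or $Z$ measurement, one-qubit Clifford gates, and CNOT or SWAP on adjacent cells.
- **(P2) Resizing.** Given empty space, a patch can be grown or shrunk between distances $\delta$ and $\delta'\in[\delta,2\delta]$ in $O(\delta)$ cycles.
- **(P3) Non-Clifford gates.** A CCZ on three patches, including the distillation that supplies it, takes $\mathrm{poly}(\delta)$ cells and steps.
- **(P4) Noise.** Let $\delta(o)$ be the smallest data-patch distance involved in operation $o$. Any fixed set $S$ of operations is entirely faulty with probability at most $\prod_{o\in S}e^{-\gamma\delta(o)}$. Faulty operations act arbitrarily on their patches and may share an environment.

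Classical processing is reliable and keeps pace with the steps. Polynomial prefactors in failure probabilities are absorbed by slightly lowering $\gamma$. As in Ref. [1], the objective $V_{\rm ST}$ is the number of physical qubits times the number of cycles. One step on one distance-$d$ patch has volume $\Theta(d^3)$.

### B. Existing proposals

Work on arbitrary rotations falls into three groups, compared in Table I. A fourth line of work supplies our coding tools.

**Table I.** Rotations on distance-$d$ patches.

| Approach | Angles | Error $e^{-\Omega(d)}$ | Cost per rotation |
|---|---|---|---|
| Clifford+$T$ [8, 9] | any | yes | volume $\Theta(d^4)$ |
| Offline angle states [10, 11] | any | if the states are that accurate | $O(1)$ expected steps, plus preparation |
| Phasing and catalysis [12, 13] | repeated | yes | $O(1)$ amortized Toffoli gates |
| Direct injection [15–17] | any, best when small | no, at a fixed angle | modeled as $O(d^3)$ in Ref. [1] |
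| This work | any | yes | volume $O(d^3)$, all included |

**1. Gate synthesis.** Ross–Selinger synthesis typically uses about $3\log_2(1/\epsilon)$ $T$ gates [8]. Mixing and fallback reduce the coefficient [9].

**2. Resource states and catalysts.** Hastings and Geller [10], and Duclos-Cianci and Poulin [11], obtain constant online cost by moving the work into ancilla preparation. Hamming-weight phasing and catalysts amortize that work when an angle recurs [12, 13]. Catalysts for dyadic angles can also be cultivated [14].

**3. Direct injection.** Partially fault-tolerant schemes use physical rotations [15–17]. For example, Ref. [16] reports error $91|\varphi|p^2$ for small angles $\varphi$ at physical error rate $p$. Tang et al. [18] implement a threshold choice between analog and synthesized rotations.

**4. Outer codes.** Hierarchical and yoked memories concatenate an outer code with small surface codes [19, 20]. Distillation already uses distances that grow from level to level [4, 6, 7]. Breuckmann, Golowich and Vazirani [21] tolerate an almost-linear number of adversarial errors per time step, for a fixed gate set with nonlocal gates. Our outer scheme has a weaker guarantee, and near-linear fault distance is not itself claimed as new. We give a separate construction because we need a planar schedule and an interface to ordinary patches.

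### C. The gap

We know of no earlier method that applies a single arbitrary rotation with error $e^{-\Omega(d)}$ in total volume $O(d^3)$. The standard counting argument [22] shows why better synthesis alone cannot do so.

Call a protocol *single-distance* if it acts on a rectangle of distance-$d$ cells and each cell, at each step, takes an action from a fixed finite list. The list may include segments of long lattice-surgery measurements and free, perfect $T$ or CCZ states. We allow postselection and arbitrary randomized classical control, and assume no noise. The *size* is the number of cells times the number of steps. Write $|A_\theta\rangle=(|0\rangle+e^{i\theta}|1\rangle)/\sqrt2$.

**Proposition 1.** *There is a constant $\Lambda$ with the following property. The fraction of angle vectors for which a single-distance protocol of size at most $v$ outputs $\bigotimes_{i=1}^m|A_{\theta_i}\rangle$, in row-major order and with infidelity at most $\epsilon$, is at most $\Lambda^v(2\sqrt\epsilon)^m$.*

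*Proof.* A history records the dimensions of the spacetime box, and the action and outcome at each of its sites. There are at most $\Lambda^v$ histories, and each determines an output state. Fidelity with a pure state is linear, so some history of a successful protocol has infidelity at most $\epsilon$.

Suppose that one history serves both $\theta_i$ and $\theta_i'$ in position $i$. Its marginal is within trace distance $\sqrt\epsilon$ of both targets, so $|\sin((\theta_i-\theta_i')/2)|\le2\sqrt\epsilon$. The served values therefore lie in an arc of length $4\pi\sqrt\epsilon$. Multiply over positions and sum over histories. ∎

For $\epsilon=e^{-\Omega(d)}$, all but a vanishing fraction of angle vectors require $v=\Omega(md)$. This is physical volume $\Omega(d^4)$ per rotation, even with batching and catalysis.

## III. Overall Three-Layer Architecture

### A. Three-layer stack overview

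*Application Layer.* This layer submits a circuit with continuous gates and an error target.

*Fault-Tolerance Layer.* This layer stores data in distance-$d$ patches and attaches a *rotation unit* to each. The unit loads its qubit into an outer code, runs a synthesis program in a *core* of small patches, and unloads the qubit.

*Hardware Layer.* This layer supplies (P1)–(P4). No other property of the code or platform is used.

**Theorem 1.** *Under (P1)–(P4), for all sufficiently large $d$, any one-qubit unitary can be applied in place to a distance-$d$ patch with $O(d^2)$ physical qubits, $O(d)$ code cycles, and diamond-norm error $O(e^{-\gamma d})$. The same holds for any two-qubit unitary on adjacent patches. The schedule has fixed duration and uses no postselection, analog gates or previously prepared resource states. The constants do not depend on the unitary.*

**Corollary 1.** *A depth-$D$ circuit of arbitrary nearest-neighbor gates on a planar grid of $N$ qubits can be executed to error $\epsilon$ with*

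$$V_{\rm ST}=O\big(ND\log^3(ND/\epsilon)\big).$$

In this model, even one step on a distance-$d$ patch costs $\Theta(d^3)$. Theorem 1 is therefore optimal up to a constant factor for gates on such patches.

### B. Cross-layer communication

The five channels of Ref. [1] suffice. AppSubmit carries the circuit, with its angles to $O(d)$ bits, and AppReport returns the results. PhysDispatch carries patch operations, including resizing. SynMeasure additionally carries the measurement outcomes of small patches. HardwareStatus supplies a valid value of $\gamma$. No angle threshold has to be negotiated between components.

## IV. Five Internal Components of the Fault-Tolerance Layer

Table II lists what each component contributes. Throughout, $\propto$ allows a zero constant.

**Table II.** Components of the rotation unit.

| Module | Output | Guarantee |
|---|---|---|
| Synthesizer | parallel rotation program | Lemma 1 |
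| Resource Allocator | a distance for each stage | Lemma 2 |
| Transpiler | encoded program | Lemma 3 |
| Decoder | Pauli corrections | Lemmas 4–6 |
| Controller | planar schedule | Lemma 7 |

### A. Dual-ISA and internal data objects

**Qudits.** Let $n=3^k$ be a large constant, fixed in Section IV C. Put

$$r=n/3,\qquad t=r-1,\qquad b=\lfloor t/8\rfloor+1 .$$

Choose $q=2^s$ with $n\mid q-1$, and a primitive $n$-th root of unity $\omega\in\mathbb F_q$. A qudit has basis $\mathbb F_q$ and occupies $s$ patches. Its Paulis are $X^a|x\rangle=|x+a\rangle$ and $Z^a|x\rangle=(-1)^{\operatorname{tr}(ax)}|x\rangle$. The state $|+\rangle$ is the uniform superposition, and $X$-measurement outcome $u$ corresponds to $Z^u|+\rangle$.

**Instructions.** The logical instruction set $\mathrm{ISA}_L$ consists of:

- preparation of $|0\rangle$ or $|+\rangle$, and $X$ or $Z$ measurement;
- invertible $\mathbb F_q$-linear maps on at most three qudits, including idling;
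- Paulis, which may depend on earlier outcomes;
- the phases $\mathrm{CZ}_a=(-1)^{\operatorname{tr}(axy)}$ and $\mathrm{CCZ}_a=(-1)^{\operatorname{tr}(axyz)}$.

Each instruction is a constant-size circuit over the patch operations, which form $\mathrm{ISA}_P$. Only $\mathrm{CCZ}_a$ needs (P3).

A *bundle* is a set of at most $n$ instructions in one layer. Every live qudit belongs to exactly one bundle in each layer. A faulty bundle may act arbitrarily on all of its qudits. A *record* is the list of all reported measurement outcomes.

**Outer code.** We use a polynomial code of Aharonov and Ben-Or [23]. Let $\Phi=(\omega^{ij})_{0\le i,j<n}$. Since $n$ is odd, $\Phi^{-1}=(\omega^{-ij})$. The radix-3 fast Fourier transform implements either map by $k$ layers of linear maps on disjoint triples, up to relabeling.

Let $C_1$ consist of the evaluations at $1,\omega,\dots,\omega^{n-1}$ of polynomials of degree at most $t$. Let $C_0\subset C_1$ come from those with zero constant term. Write $|C\rangle$ for the uniform superposition over $C$. The encoding isometry is

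$$V|x\rangle\propto\sum_{c\in C_0}|c+x\mathbf 1\rangle .$$

A *loader* implements $V$ by applying $\Phi$ to $|x\rangle|+\rangle^{\otimes t}|0\rangle^{\otimes(n-t-1)}$.

The codes $C_1$ and $C_0^\perp$ have minimum distances $n-t$ and $t+1$. Hence every nonscalar Pauli of weight at most $t$ has nonzero syndrome. Let $P_\sigma$ be a minimum-weight Pauli with syndrome $\sigma$, and set $Q_\sigma=V^\dagger P_\sigma^\dagger$. Then

$$Q_\sigma EV\propto I\quad\text{for every }\sigma\text{ and every Pauli }E\text{ of weight at most }t/2. \tag{1}$$

Indeed, the left side vanishes unless $E$ has syndrome $\sigma$. In that case $P_\sigma^\dagger E$ has weight at most $t$ and zero syndrome, so it is a scalar.

An *unloader* applies $\Phi^{-1}$, measures the $n-1$ redundant qudits in their preparation bases to learn $\sigma$, and applies the Pauli that makes its action proportional to $Q_\sigma$.

**Levels and stages.** The Synthesizer emits a program $K_0$ with one data input and one data output. The Transpiler produces $K_{j+1}$ by replacing every bundle of $K_j$ with a gadget. Thus $K_j$ has $n^j$ data input wires and $n^j$ data output wires. These wires and the bundles of $K_j$ are the *level-$j$ elements*.

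The unit runs $\ell$ rounds of loaders, then the core $K_\ell$, then $\ell$ rounds of unloaders. Level-by-level interfaces of this kind appear in Ref. [24]. Here each level has its own patch distance $d_j$. *Stage $j$* consists of:

- all operations on level-$j$ wires, including resizing between $d_{j-1}$ and $d_j$ when $j\ge1$;
- the loaders and unloaders between levels $j$ and $j+1$, run at distance $d_j$, when $j<\ell$;
- the core, when $j=\ell$.

Let $F_j$ be the number of faulty patch operations in stage $j$. We will show that the unit acts exactly as $K_0$ whenever

$$3\sum_{j=0}^{\ell}F_j\,b^{-j}<1. \tag{2}$$

### B. Synthesizer

Let $R(\varphi)=\cos\varphi\,I+\sin\varphi\,XZ$, which is Clifford-conjugate to $R_z(2\varphi)$. A serial synthesis word would be too slow in the core, so the Synthesizer divides the digits of $\cos\varphi$ and $\sin\varphi$ among parallel workers. The construction combines four-square synthesis [25, 26], amplitudes from inequality tests [27], and oblivious amplitude amplification [28].

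**Lemma 1.** *For every $\varphi$, $h\ge1$ and $w\ge2$, there is a circuit over $\{H,X,Z,\mathrm{CNOT},\mathrm{CZ},\mathrm{CCZ}\}$ on one data qubit and $O(w)$ zero ancillas whose isometry is within $12\cdot4^{-hw}$ of $R(\varphi)\otimes|0\cdots0\rangle$. Its qubits form $O(w)$ groups of constant size. It has $O(h)$ layers in which every gate stays inside a group, and $O(\log w)$ other layers.*

*Proof.* **Integer vectors.** Let $z\in\mathbb Z^{16}$ have squared norm $4^h$. We first prepare $2^{-h}z$ exactly with $O(h)$ gates.

The number of odd entries of $z$ is divisible by four. Take four of them, change signs so that each is $1\bmod4$, and apply $H\otimes H$ to these four coordinates. The four new entries are even integers. After at most four such moves all entries are even, so the unit vector has the same form with $h-1$ in place of $h$. Continue until it is a signed basis vector, and reverse the circuit.

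Each move takes $O(1)$ gates and scratch qubits. Signed permutations are Toffoli circuits with signs. A controlled $H\otimes H$ equals $H_1\cdot\mathrm{cSWAP}\cdot H_1\cdot\mathrm{cSWAP}$, where $H_1$ is an uncontrolled Hadamard on the first target.

**One amplitude.** Given $x\in[-1,1]$, choose digits $0\le a_i<4^h$ such that

$$a=\sum_{i=1}^w a_i4^{-hi},\qquad \tilde x=1-2a,\qquad |\tilde x-x|\le2\cdot4^{-hw}.$$

Worker $i$ has four qubits, the first two named $e_i$ and $g_i$. Its integer vector has:

- four entries whose squares sum to $a_i$, at $(e_i,g_i)=(0,1)$;
- one entry equal to $1$, at $(1,0)$;
- four entries whose squares sum to $4^h-1-a_i$, at $(0,0)$.

All other entries are zero. Such entries exist by Lagrange's theorem and can be found in expected polynomial time [29]. Define

$$f=\bigoplus_{i=1}^w g_i\prod_{j<i}e_j .$$

At most one term equals $1$, and term $i$ does so with probability $a_i4^{-hi}$. The expectation of $(-1)^f$ in the workers' state is therefore $\tilde x$. The associative rule $(e,g)\circ(e',g')=(ee',\,g\oplus eg')$ computes and uncomputes $f$ by a tree of size $O(w)$ and depth $O(\log w)$.

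**The rotation.** Let $W$ prepare one bank of workers for $\cos\varphi$, another for $\sin\varphi$, and a selector qubit in $|+\rangle$. Let $S$ apply $(-1)^{f_{\cos}}$ when the selector is $0$, and $(-1)^{f_{\sin}}XZ$ when it is $1$. The zero-ancilla block of $U=W^\dagger SW$ is

$$M=\tfrac12(\tilde c\,I+\tilde s\,XZ)=\tfrac\lambda2R(\tilde\varphi),\qquad \lambda e^{i\tilde\varphi}=\tilde c+i\tilde s ,$$

where $\tilde c,\tilde s$ are the approximations of $\cos\varphi,\sin\varphi$. With $\Delta=3\cdot4^{-hw}$, we have $|\lambda e^{i\tilde\varphi}-e^{i\varphi}|\le\Delta$ and $\lambda\le\sqrt2$.

Let $\Sigma$ flip the sign of the all-zero state of the selector and workers. An AND tree implements it in depth $O(\log w)$. The zero-ancilla block of $-U\Sigma U^\dagger\Sigma U$ is

$$3M-4MM^\dagger M=\mu R(\tilde\varphi),\qquad \mu=1-\tfrac12(\lambda-1)^2(\lambda+2)\ge1-2\Delta^2 .$$

The isometry is thus within $\sqrt{2-2\mu}\le2\Delta$ of $R(\tilde\varphi)\otimes|0\cdots0\rangle$. Finally, $\|R(\tilde\varphi)-R(\varphi)\|\le2\Delta$. ∎

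To express this circuit in $\mathrm{ISA}_L$, store each qubit in the subfield $\{0,1\}\subset\mathbb F_q$ and fix $\beta$ with $\operatorname{tr}\beta=1$. Then $X^1$, $Z^\beta$, addition, $\mathrm{CZ}_\beta$ and $\mathrm{CCZ}_\beta$ give every gate except $H$.

For $H$, prepare two qudits $x,y$ in $|+\rangle$. Using a temporary copy of $x$, apply the phase $(-1)^{\operatorname{tr}(y(x^2+x))}$, and measure $y$ in the $X$ basis. This measures $x^2+x$ and leaves a state $|x_0\rangle+|x_0+1\rangle$ with known $x_0$. Shift it to $|0\rangle+|1\rangle$. Apply $\mathrm{CZ}_\beta$ between it and the input, measure the input in the $X$ basis with outcome $u$, and correct by $X^{\operatorname{tr}u}$. For every record, the resulting map is proportional to $H$.

These substitutions define $K_0$, with each instruction in its own bundle. They change widths and depths by constant factors.

### C. Resource Allocator

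Let $c_0$ be the absolute constant of Lemma 3 below, and put $B=\lfloor b/6\rfloor$. Since $B=\Theta(n)$, we can fix $n$ so that

$$c_0n\le B^{13/12},\qquad c_0\log n\le B^{1/12},\qquad 4n\le B^2. \tag{3}$$

Let $\ell$ be the largest integer with $d/B^\ell\ge(8/\gamma)\ln d$. For large $d$ it is positive. The Allocator selects

$$d_0=d,\qquad d_j=B^{\ell-j}\lceil d/B^\ell\rceil\quad(1\le j\le\ell),$$

$$w=\lceil d^{2/3}\rceil,\qquad h=\lceil\gamma d/w\rceil .$$

Then $d/B^j\le d_j\le2d/B^j$ and $d_\ell=\Theta(\log d)$. The synthesis error in Lemma 1 is at most $12e^{-\gamma d}$.

**Lemma 2.** *Suppose the unit has at most $d^4$ patch operations, of which $O(1)$ lie in stage $0$. Then condition (2) fails with probability $O(e^{-\gamma d})$.*

*Proof.* A fault in stage $0$ has probability $O(e^{-\gamma d})$. If there is none and (2) fails, then $B\le b/6$ gives

$$\sum_{j\ge1}F_jd_j\ \ge\ d\sum_{j\ge1}F_jB^{-j}\ \ge\ 6d\sum_{j\ge1}F_jb^{-j}\ \ge\ 2d .$$

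Every stage-$j$ operation has $\delta(o)\ge d_j$. So some set $S$ of faulty operations has $\sum_{o\in S}\delta(o)\ge2d$. By (P4), this has probability at most

$$\sum_S\prod_{o\in S}e^{-\gamma\delta(o)}\le e^{-\gamma d}\prod_o\big(1+e^{-\gamma\delta(o)/2}\big)\le e^{-\gamma d}(1+d^{-4})^{d^4}\le e^{1-\gamma d}.\qquad∎$$

### D. Transpiler

The Transpiler replaces each qudit with a block of $n$ qudits. We view the blocks of a gadget as rows and their coordinates as columns. The gadget applies error correction to every input block, performs the encoded instructions, and applies error correction to every output block.

**Encoded instructions.** Every unitary instruction is applied column by column. For linear maps and $X^a$, correctness follows from linearity. For phases, it follows from

$$\sum_{i=0}^{n-1}f(\omega^i)=f(0)\qquad(\deg f<n),$$

because a product of three code polynomials has degree at most $3t<n$.

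Measurements are also columnwise. The reported word is rounded to the nearest word of $C_1$ for a $Z$ measurement, or of $C_0^\perp$ for an $X$ measurement. In both cases, the logical outcome is the sum of its coordinates. Preparations use $V|0\rangle=|C_0\rangle$ and $V|+\rangle=|C_1\rangle$.

**Error correction.** We use Steane's method [30]. Add the block into an ancilla $|C_1\rangle$, and measure that ancilla in $Z$. Add an ancilla $|C_0\rangle$ into the block, and measure that ancilla in $X$. The two outcomes give a syndrome $\sigma$. Apply $P_\sigma^\dagger$.

**Ancilla batches.** Ancillas are distilled in batches, following the idea of Ref. [31]. The alternation of rows and columns recalls Ref. [32]. For $C\in\{C_0,C_1\}$, proceed as follows.

1. Prepare each row of an $n\times n$ array in $|C\rangle$ with the Fourier circuit.
2. Apply $\Phi$ to every column. This preserves $|C\rangle^{\otimes n}$, since $C$ is linear.
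3. Measure the first $r$ rows in $Z$ and the next $r$ rows in $X$.
4. Apply the Pauli correction of Section IV E to the last $r$ rows, and output them.

In the first step, each layer of each row forms a bundle. Every other bundle of the gadget lies within one column, and bundles inside a batch are private to that batch. Unused ancillas are measured and ignored. Idle layers make all gadgets equally deep.

**Lemma 3.** *For an absolute constant $c_0$, a gadget has at most $c_0\log n$ layers and at most $c_0n$ bundles per layer.*

*Proof.* A bundle has at most $3n$ inputs and $3n$ outputs, so its gadget needs $O(n)$ ancilla blocks. These come from $O(1)$ batches run in parallel. Each batch has depth $O(\log n)$ and at most $n$ bundles per layer. The remaining work has constant depth and involves $O(n)$ qudits per column, hence $O(1)$ bundles per column. ∎

By (3) and $B^\ell\le d$, one bundle of $K_0$ expands in the core to

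$$\text{at most }d^{1/12}\text{ layers, each on }O(d^{13/12})\text{ qudits}. \tag{4}$$

### E. Decoder

Fix a record. The circuit is then a tensor network, and each faulty element is an arbitrary tensor on its own legs. Such a tensor is a linear combination of copies of the ideal element with Pauli errors inserted. It therefore suffices to analyze Pauli errors, provided that our conclusions are closed under linear combination.

**Decoding a batch.** Errors in the first step of a batch have the form $X^AZ^{A'}$, where the matrices $A,A'$ are supported on the faulty rows. The column transform turns them into $X^{\Phi A}Z^{\Phi^{-1}A'}$. Column faults contribute $X^GZ^{G'}$, supported on the faulty columns. The reported rows $y_i$ consequently satisfy

$$
\begin{aligned}
y_i&\equiv(\Phi A+G)_i \pmod{C}, && 0\le i<r,\\
y_i&\equiv(\Phi^{-1}A'+G')_i \pmod{C^\perp}, && r\le i<2r .
\end{aligned}
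\tag{5}
$$

An *explanation* consists of a set $\hat I$ of rows, a set $\hat J$ of columns, and a solution of (5) with $\hat A,\hat A'$ supported on $\hat I$ and $\hat G,\hat G'$ on $\hat J$. The Decoder selects an explanation minimizing $|\hat I|+|\hat J|$ and undoes its effect on the output rows. This search has constant size.

**Lemma 4.** *Suppose a batch has $f\le r/2$ faulty bundles. Then its outputs are ideal up to errors on the faulty columns and at most $f$ further columns, which are determined by the record.*

*Proof.* Let $J$ be the set of faulty columns. In any nonvanishing term, the true error is an explanation, so $|\hat I|+|\hat J|\le f$. Thus $A-\hat A$ has at most $2f\le r$ nonzero rows.

Let $L$ be the sum of $C$ and the space of vectors supported on $J\cup\hat J$. By (5), the first $r$ rows of $\Phi(A-\hat A)$ lie in $L$. Any $r$ consecutive rows of $\Phi$, restricted to at most $r$ columns, have full column rank by the Vandermonde determinant. Each row of $A-\hat A$ is therefore a linear combination of vectors in $L$, and lies in $L$.

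It follows that every row of the residual error $\Phi(A-\hat A)+G-\hat G$ lies in $L$. Since $X^c$ fixes $|C\rangle$ for $c\in C$, this error is equivalent to one on $J\cup\hat J$. The same argument, with $\Phi^{-1}$, $C^\perp$ and the next $r$ rows, handles $Z$ errors. Faults in the final correction stay within $J$. ∎

**Lemma 5.** *Suppose a gadget has fewer than $b$ faulty bundles. For each record, its tensor is a linear combination of terms*

$$\Big(\bigotimes_{\rm outputs}EV\Big)\;\mathcal U\;\Big(\bigotimes_{\rm inputs}Q_\sigma E'\Big), \tag{6}$$

*where $\mathcal U$ is the ideal bundle with the decoded outcomes, and each Pauli $E,E'$ has weight at most $t/4$.*

*Proof.* Apply Lemma 4 to each batch. All remaining errors lie on a set $J$ of at most $2(b-1)\le t/4$ columns.

Consider one round of error correction. Let $\Pi_Z$ project onto the span of the basis states in $C_1$, and let $\Pi_X$ be the average of $X^c$ over $c\in C_0$. With ideal ancillas and outcomes $y,u$, the two halves of the round act, up to scalars, as $X^y\Pi_ZX^y$ and $Z^u\Pi_XZ^u$. Their product is the syndrome projector $\Pi_\sigma=P_\sigma VV^\dagger P_\sigma^\dagger$.

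Errors propagate only within their columns. They give data errors on $J$, and shift $y$ and $u$ by vectors supported on $J$. Such a shift conjugates the projector by a Pauli on $J$. For a data error between the two halves, the $X$ part commutes to the output and the $Z$ part to the input. Including the correction, the round therefore acts as a multiple of

$$P_\sigma^\dagger E\,\Pi_\sigma E'\propto EVQ_\sigma E',$$

with $E,E'$ supported on $J$.

Conjugation by a columnwise unitary keeps an operator on $J$, so we may move all intermediate errors past the encoded gate and expand them again in Paulis. Equation (1) then removes them at the trailing correction. The same equation handles prepared blocks. For a measurement, the reported word differs from a true codeword only on $J$, so rounding recovers the logical outcome. The remaining factors are those in (6). ∎

The next lemma is a form of level reduction [33]. Each gadget has its own leading and trailing corrections, so no fault is shared between gadgets.

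**Lemma 6.** *If condition (2) holds, the unit implements exactly the data channel of the circuit in Lemma 1.*

*Proof.* For the analysis, append fault-free unloaders to the ancillas that $K_\ell$ discards at the end. This does not change the channel on the data.

Expand each faulty patch operation in Paulis. It touches at most three patches, and we charge the error on each to the bundle, wire, loader or unloader that the patch is in or is about to enter. Errors on empty cells are erased by later preparation. A fault in a loader or unloader between levels $j$ and $j+1$ is charged to its level-$j$ wire.

Each level-$(j+1)$ element has a unique *parent* at level $j$. This is either the bundle whose gadget contains it, or the wire from which it is loaded or into which it is unloaded. Call an element *bad* if it is charged directly or has at least $b$ bad children. If $\nu_j$ counts the bad elements at level $j$, then

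$$\nu_\ell\le3F_\ell,\qquad \nu_j\le\nu_{j+1}/b+3F_j .$$

Condition (2) gives $\nu_0<1$, and hence $\nu_0=0$.

We claim that a network at level $j+1$, with arbitrary tensors at its bad elements, is a linear combination of such networks at level $j$. A good gadget has the form (6). A fault-free loader with fewer than $b$ bad wires is a combination of terms $EV$, and such an unloader is a combination of terms $Q_\sigma E'$. These Paulis also have weight at most $t/4$.

A block joining two good parents therefore contributes $Q_\sigma E'EV\propto I$, by (1). At a block joining a good parent to a bad one, absorb the factor $EV$ or $Q_\sigma E'$ into the bad tensor. At a block joining two bad parents, expand in a basis. This gives a sum of terms in which the two tensors are disconnected, and each term can be written with a single qudit wire between them. The claim follows.

After $\ell$ reductions, the map for each record is a multiple of the fault-free map of $K_0$ for the decoded record. It is thus a multiple of the isometry in Lemma 1. By linearity, the same holds for every Kraus operator of the noisy unit. Since the unit is trace preserving, its channel is that isometry. Discarding the ancillas proves the lemma. ∎

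### F. Controller

The Controller places the program on the plane. Any permutation of an $m\times m$ grid takes $O(m)$ layers of adjacent swaps [34]. A layer of instructions on $x$ qudits can therefore be run on $O(x)$ cells in $O(\sqrt x)$ steps: route the operands of each instruction together, then execute it. If the layer contains CCZ gates, give each instruction a square large enough for (P3). This multiplies area and time by $\mathrm{poly}(\delta)$.

**Lemma 7.** *The unit uses $O(d^2)$ physical qubits and $O(d)$ cycles. Its core uses only $\tilde O(d^{7/4})$ qubits and $\tilde O(d^{23/24})$ cycles, where $\tilde O$ hides powers of $\log d$. Stage $0$ has $O(1)$ patch operations.*

*Proof.* **Core.** Here $d_\ell=\Theta(\log d)$, so cell sizes, step lengths and distillation contribute only powers of $\log d$. By (4), each group of Lemma 1 fits in its own square of $\tilde O(d^{13/12})$ physical qubits. The $O(w)$ squares together have area $\tilde O(d^{7/4})$.

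If a layer of $K_0$ acts within groups, all of its gadgets stay within their squares. Each expanded layer then takes $\tilde O(d^{13/24})$ cycles. For any other layer of $K_0$, route over the whole core, which takes $\tilde O(d^{7/8})$ cycles per expanded layer. Since $h=O(d^{1/3})$, the total time is

$$\tilde O\Big(d^{1/12}\big(d^{1/3}d^{13/24}+d^{7/8}\big)\Big)=\tilde O(d^{23/24}).$$

**Loading and unloading.** For $j<\ell$, the loaders of stage $j$ form a constant-depth Clifford circuit on $n^{j+1}$ qudits at distance $d_j$. Using $4n\le B^2$, their area and time are

$$O(n^{j+1}d_j^2)=O(4^{-j}d^2),\qquad O(n^{(j+1)/2}d_j)=O(2^{-j}d).$$

Next, shrink every patch to distance $d_{j+1}$ by a constant number of applications of (P2). Subdivide each cell into $B\times B$ smaller cells, and route the patches into a compact square. This obeys the same bounds. One routing across the core brings the last wires to the data group.

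Unloading reverses these moves. All stages reuse one region, and their durations form a geometric series. Stage $0$ is a constant-size circuit. ∎

### G. Execution and feedback paths

On the forward path, the program is synthesized, encoded and scheduled once. On the correction path, outcomes select only Pauli operations at fixed positions. No slow adaptation is needed while (P4) holds. We can now combine the components.

*Proof of Theorem 1.* By Lemma 7, the unit has volume $O(d^3)$. It therefore has at most $d^4$ patch operations for large $d$, and Lemma 2 applies. Except with probability $O(e^{-\gamma d})$, condition (2) holds. Lemmas 6 and 1 then give $R(\varphi)$ with error $O(e^{-\gamma d})$.

Every one- or two-qubit unitary is a product of a bounded number of Clifford gates and such rotations [35]. A neighboring patch waits only $O(1)$ steps during each rotation. ∎

*Proof of Corollary 1.* Give each site its own unit, and run each circuit layer in parallel. This uses $O(Nd^2)$ qubits and $O(Dd)$ cycles. A union bound over faults and the triangle inequality for synthesis errors give total error $O(NDe^{-\gamma d})$. Take $d=\Theta(\log(ND/\epsilon))$. ∎

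## V. End-to-End Hamiltonian-Simulation Example

### A. Application workload

Consider $\tau$ Trotter steps of a transverse-field Ising chain,

$$H=\sum_{i=1}^{N-1}J_iZ_iZ_{i+1}+\sum_{i=1}^{N}h_iX_i ,$$

whose coefficients may vary with position and time. The circuit has depth $O(\tau)$ and $(2N-1)\tau$ rotations, possibly all with different angles. The example of Ref. [1] is the uniform case $N=4$, $\tau=2$, with angles $0.34$ and $0.22$.

### B. Fault-tolerant synthesis

For $R_z(0.34)$, the Synthesizer takes $\varphi=0.17$. To illustrate Lemma 1, let $h=w=2$, so that digits are in base $16$.

The sine bank uses digits $(6,10)$ and represents $\tilde s=1-2\cdot106/256=11/64$. Its two workers use the decompositions

$$16=(2^2+1^2+1^2)+1^2+3^2,\qquad 16=(3^2+1^2)+1^2+(2^2+1^2).$$

The cosine bank uses digits $(0,2)$ and represents $\tilde c=63/64$. At full precision, each bank has $\Theta(d^{2/3})$ workers, each holding $\Theta(d^{1/3})$ bits.

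### C. Resource allocation and comparison

With $d=\Theta(\log(N\tau/\epsilon))$, the resulting plan has volume $O(N\tau d^3)$. The Clifford+$T$ candidate of Ref. [1] uses $\Theta(d)$ states per rotation at this accuracy, each priced at $198d^3$, for a total of $\Theta(N\tau d^4)$. Its direct-injection candidate is modeled as $O(N\tau d^3)$, but cannot meet an arbitrarily small error target at fixed angles and physical noise. The rotation unit attains the volume order of the second candidate and the accuracy of the first.

This comparison is asymptotic. It gives no improvement for the distance-three demonstrator of Ref. [1].

## VI. Discussion and Future Work

Proposition 1 and Theorem 1 identify a cost of fixing the patch size in the logical instruction set. A generic angle contains $\Theta(d)$ relevant bits, while an operation on a full-size cell conveys $O(1)$ bits. Small cells convey those bits in far less volume, and the outer code restores the reliability that they lack. The synthesis computation then occupies a vanishing fraction of the unit's volume.

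The result has three limitations. First, its constants are far too large for practical use, because (3) requires a very large base code. Second, it is a theorem in the patch model: (P1)–(P4) and timely classical processing are assumed, not derived here from a particular physical circuit. Third, optimality refers to gates on distance-$d$ patches. Architectures that keep all data in other codes may have lower total overhead.

Several questions remain. High-rate outer codes could let many rotations share one core. Smaller codes with error detection might give an advantage at realistic distances. It would also be useful to know how few distinct patch distances suffice for volume $O(d^3)$.

## VII. Conclusion

We have given a Fault-Tolerance Layer in which any one- or two-qubit gate has the same asymptotic area, duration and error as a lattice-surgery CNOT. It replaces the threshold choice of Ref. [1] with a single deterministic procedure. For generic rotations at full accuracy, it lowers the spacetime volume from $\Theta(d^4)$ to $\Theta(d^3)$.
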